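\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Congruences for the Euler characteristic of $\Out(F_r)$]
{Kummer and von Staudt congruences for the Euler characteristic of $\Out(F_r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
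We prove analogues of the Kummer congruences and of the von
Staudt--Clausen theorem for the rational Euler characteristic of
$\Out(F_r)$. Suitably normalised, these numbers are periodic modulo every
power of a prime $p$ in the ranks $r\not\equiv1\pmod p$. In the remaining
ranks they are $p$-automatic, but not ultimately periodic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent For $r\ge2$, let $F_r$ be the free group of rank $r$, and let
$\chi_r$ be the rational Euler characteristic of its outer automorphism
group $\Out(F_r)$. Smillie and Vogtmann \cite{SV1} found a generating
function for these numbers. The sequence $\chi_2,\chi_3,\dots$ begins
\begin{equation}\label{eq:values}
-\frac1{24},\quad -\frac1{48},\quad -\frac{161}{5760},\quad
-\frac{367}{5760},\quad -\frac{120257}{580608},\quad
-\frac{39793}{45360},\quad\dots
\end{equation}
For the mapping class group of a once-punctured surface of genus $g$, the
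corresponding number is $\zeta(1-2g)$, by Harer and Zagier \cite{HZ}. Its
arithmetic is therefore governed by three classical facts on Bernoulli
numbers: the von Staudt--Clausen theorem, the Kummer congruences, and
$p$-adic analytic interpolation. No such formula is known for $\chi_r$.
Borinsky and Vogtmann \cite{BV} determined its sign and its asymptotic
growth. They also observed a close formal parallel with the Bernoulli
numbers, and raised the question of the number-theoretic significance of
the $\chi_r$.

In this paper we show that each of the three facts has a counterpart for
$\chi_r$. Fix a prime $p$, and put $j=\lfloor r/(p-1)\rfloor$. For
$r\not\equiv1\pmod p$, the numbers
\[
\frac{p^j\,j!\,\chi_r}{(r-1)^{j-2}}
\]
satisfy Kummer congruences modulo all powers of $p$, and they are values
of locally analytic $p$-adic functions (Theorem~\ref{thm:Kummer}). For odd
$p$, their residues modulo $p$ are given by a single array of rational
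numbers which does not depend on $p$ (Theorem~\ref{thm:Staudt}). A simple
instance is
\[
p\,\chi(\Out(F_p))\equiv-1\pmod p,\qquad p\ge3 .
\]

The ranks $r\equiv1\pmod p$ behave quite differently
(Theorem~\ref{thm:exc}). Essentially all of the factor $j!$ disappears
from the denominator, and what remains depends on the base~$p$ digits of
the rank. For example, if $r$ is odd, then:
\begin{enumerate}
\item the power of $2$ in the denominator of $\chi_r$ divides $2^r(r-1)$;
\item it equals the power of $2$ in $2^r(r-1)$ precisely when the binary
expansion of $r-1$ has no two adjacent digits $1$.
\end{enumerate}
This explains why the denominator $45360=2^4\cdot2835$ of $\chi_7$ falls
short of the bound.

The closest earlier work is \cite{SV2}. There, Smillie and Vogtmann study
the primes in the denominator of $\chi_r$ by means of the finite
$p$-subgroups of $\Out(F_r)$; the non-vanishing of $\chi_r$ for even $r$
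is also due to them. We claim no novelty for the $p$-integrality of
$p^jj!\,\chi_r$, or for its sharpness in special families of ranks, such
as $r$ even when $p=2$. Congruences of Brown--Quillen type express the
fractional part of an Euler characteristic through centralisers of
elements of finite order. Patchkoria \cite{Pat} recovers congruences for
Bernoulli numbers from mapping class groups in this way. To our
knowledge, neither congruences modulo higher prime powers between
different ranks, nor the dependence on digits, have been found before for
$\Out(F_r)$.

Our proofs use no group theory beyond two theorems of \cite{BV}, which are
recalled in Section~\ref{sec:prelim}. The results are stated in
Section~\ref{sec:results}. In Section~\ref{sec:eq} we derive a non-linear
differential equation of infinite order for the generating function.
Sections~\ref{sec:part}--\ref{sec:main} solve it modulo powers of $p$, and
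Sections~\ref{sec:pfK}--\ref{sec:pfS} deduce the theorems.

\section{Some preliminaries on the generating function}\label{sec:prelim}

\noindent We use the following results of Borinsky and Vogtmann
\cite[Theorems~A and~B]{BV}. First, $\chi_r<0$ for all $r\ge2$. Secondly,
if
\[
Z(z)=\exp\Big(\sum_{r\ge2}\chi_rz^{r-1}\Big)=\sum_{i\ge0}\widehat\chi_iz^i,
\]
then there is an asymptotic expansion
\begin{equation}\label{eq:BV}
\sqrt{2\pi}\,e^{-N}N^N\sim\sum_{i\ge0}(-1)^i\,\widehat\chi_i\,
\Gamma\big(N+\tfrac12-i\big),\qquad N\to\infty .
\end{equation}

Put $a_0=1$, $a_1=\frac12$, and $a_r=(1-r)\chi_r$ for $r\ge2$; these are
the Euler characteristics of the groups $\Aut(F_r)$. Let
\[
\theta=-z\frac{d}{dz},\qquad y=\sum_{r\ge0}a_rz^{r-1},\qquad Y=zy .
\]

We also need a deformation of $y$. There is a unique series
$G\in\varepsilon\,\Q((z))[[\varepsilon]]$ such that
\begin{equation}\label{eq:Burgers}
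\frac{\partial G}{\partial\varepsilon}
=-\frac12\big(\theta y_\varepsilon+y_\varepsilon^2\big),
\qquad\text{where } y_\varepsilon=y+\theta G .
\end{equation}
By induction on the power of $\varepsilon$, it has the form
\begin{equation}\label{eq:W}
G=\sum_{j\ge1}\sum_{\rho\ge0}W_{j,\rho}\,z^{\rho-j-1}\frac{\varepsilon^j}{j!},
\qquad W_{j,\rho}\in\Z\big[\tfrac12,a_0,\dots,a_\rho\big].
\end{equation}
For example, $W_{1,0}=-\frac12$, $W_{1,1}=-1$, $W_{2,0}=1$,
$W_{2,1}=\frac52$ and $W_{2,2}=\frac{25}{24}$. With $X=\varepsilon/z$, so
that $\theta X=X$, we have
\begin{equation}\label{eq:Yeps}
Y_\varepsilon:=zy_\varepsilon
=Y+\sum_{j\ge1}\sum_{\rho\ge0}(j+1-\rho)\,W_{j,\rho}\,z^\rho\frac{X^j}{j!}
\in\Q[[z,X]].
\end{equation}

\section{The results}\label{sec:results}

\noindent Throughout, $p$ is a prime, $v_p$ is the $p$-adic valuation, and
$\Z_p$ is the ring of $p$-adic integers. Given $r\ge0$, we write
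\[
r=(p-1)j+\rho\quad\text{with }0\le\rho\le p-2,\qquad d_r=p^j\,j! .
\]
Our first result is the analogue of the Kummer congruences.

\begin{theorem}\label{thm:Kummer}
For $r\ge2$ with $r\not\equiv1\pmod p$, put
$\omega_r=d_r\chi_r/(r-1)^{j-2}$. Then $\omega_r\in\Z_p$, and the following
hold.
\begin{enumerate}
\item[(i)] If $k\ge1$ and $r\equiv r'\pmod{(p-1)p^k}$, then
$\omega_r\equiv\omega_{r'}\pmod{p^k}$.
\item[(ii)] For fixed $\rho$, the map $r\mapsto\omega_r$ extends to a
function on $\Z_p\setminus(1+p\Z_p)$ which is given by a convergent power
series on each residue class modulo $p^2$. This function has finitely many
zeros $r_1,\dots,r_t$, listed with multiplicity, and
\[
v_p(\chi_r)=-v_p(d_r)+\sum_{i=1}^tv_p(r-r_i)+O(1).
\]
\end{enumerate}
\end{theorem}

The next theorem deals with the excluded ranks. Recall that a sequence is
\emph{$p$-automatic} if a finite automaton computes its $\nu$-th term from
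the base~$p$ digits of $\nu$.

\begin{theorem}\label{thm:exc}
For $r\ge2$ with $r\equiv1\pmod p$, put $J=\lfloor(r-1)/(p-1)\rfloor$ and
$b_r=2(-p)^J(1-r)\chi_r$. Then $b_r\in\Z_p$, and the following hold.
\begin{enumerate}
\item[(i)] If $r\equiv1\pmod{p(p-1)}$, then
\[
b_r\equiv\binom{(p+1)J}{J}\pmod p .
\]
\item[(ii)] For each $k\ge1$, the sequence
$(b_{p\nu+1}\bmod p^k)_{\nu\ge1}$ is $p$-automatic. It vanishes on a set
of density one, and it is not ultimately periodic.
\end{enumerate}
\end{theorem}

Finally, we have an analogue of the von Staudt--Clausen theorem.

\begin{theorem}\label{thm:Staudt}
Let $p$ be odd, and let $r\ge p-1$ with $r\not\equiv1\pmod p$. Then
$W_{j,\rho}\in\Z_p$, and
\[
p^j\,j!\,\chi_r\equiv W_{j,\rho}\pmod p .
\]
In particular, $v_p(\chi_r)=-v_p(d_r)$ exactly when $p\nmid W_{j,\rho}$.
\end{theorem}

\begin{corollary}\label{cor:exact}
\textup{(a)} If $p\in\{2,3\}$ and $r\not\equiv1\pmod p$, then
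$v_p(\chi_r)=-v_p(d_r)$.

\textup{(b)} If $r\equiv1\pmod p$, then $v_p(\chi_r)\ge-J-v_p(2r-2)$. For
$r\equiv1\pmod{p(p-1)}$, equality holds exactly when any two adjacent
base~$p$ digits of $J$ have sum less than $p$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Kummer}(i), it suffices to check (a) for $r=2$ if
$p=2$, and for $r=2,3,5,6$ if $p=3$. These cases can be read off from
\eqref{eq:values}. Part (b) follows from Theorem~\ref{thm:exc}, since
$v_p\binom{(p+1)J}{J}$ is the number of carries in the base~$p$ addition
of $J$ and $pJ$.
\end{proof}

\begin{remarks}
(1) We show in Remark~\ref{rem:W} that
\begin{equation}\label{eq:W01}
W_{j,0}=(-1)^j(j+1)^{j-2},\qquad
W_{j,1}=\frac{(-1)^j(j-1)!}{2}\sum_{i=0}^j\frac{j^i}{i!}.
\end{equation}

(2) Corollary~\ref{cor:exact}(a) does not extend to $p=5$. Since $5$
divides $W_{2,1}$ and $W_{2,2}$, we have $v_5(\chi_r)>-v_5(d_r)$ for all
$r\equiv9,10\pmod{20}$.

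(3) We do not obtain a closed formula for $v_p(\chi_r)$ in every rank. The
zeros in Theorem~\ref{thm:Kummer}(ii) are not located, and for
$r\equiv1\pmod p$ the exact valuation is found only in the cases of
equality described in Corollary~\ref{cor:exact}(b). Nor do we interpret
$\chi_r$ as a value of a complex $L$-function, which is another possible
reading of the question in \cite{BV}.
\end{remarks}

\section{A differential equation of infinite order}\label{sec:eq}

\noindent In what follows, $\alpha=(\alpha_1,\dots,\alpha_\ell)$ runs over
the non-empty integer partitions with all parts at least $2$. Put
\[
m=m(\alpha)=\sum_i\alpha_i,\qquad w=w(\alpha)=m-\ell,\qquad
\gamma_\alpha=(-1)^m\frac{B_\alpha}{m},
\]
where $B_\alpha$ is the number of partitions of an $m$-set into blocks of
sizes $\alpha_1,\dots,\alpha_\ell$. Note that $m\le2w$. For
$f\in\Q[[z,X]]$ with constant term $1$, define
\[
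\Phi_\alpha(f)=z^{w}f^{-m}\prod_{i=1}^\ell\big((\theta+1)^{\alpha_i-1}f\big),
\qquad \Phi(f)=\sum_\alpha\gamma_\alpha\Phi_\alpha(f).
\]

\begin{proposition}\label{prop:eq}
We have $\log Y_\varepsilon+XY_\varepsilon=\Phi(Y_\varepsilon)$. In
particular, $\log Y=\Phi(Y)$.
\end{proposition}

\begin{proof}
Consider the operator $\cN=\theta+z^{-1}+\frac12$ on $\Q((z))$. It is
invertible, and $\cN^{-1}$ raises the order in $z$ by one. Moreover,
$\cN Z=yZ$ and $\cN z^{-q}=z^{-q}(\cN+q)$ for $q\in\Z$. Define a continuous
linear bijection $\cM\colon\Q((z))\to\Q((1/N))$ by
\[
\cM(z^i)=(-1)^i\,\Gamma\big(N+\tfrac12-i\big)\big/\Gamma\big(N+\tfrac12\big).
\]
Since $\cM(z^{i-1})=-(N+\frac12-i)\cM(z^i)$, we have
$\cM(\cN f)=-N\cM(f)$.

Let $q\ge0$ be an integer. By \eqref{eq:BV}, with $N+q$ in place of $N$,
the series $(-1)^q\cM(z^{-q}Z)$ is the asymptotic expansion of
$\sqrt{2\pi}\,e^{-N-q}(N+q)^{N+q}/\Gamma(N+\frac12)$. Now
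\[
\frac{e^{-q}(N+q)^{N+q}}{N^N}=N^qR_q(-1/N),\qquad
R_q(T)=\exp\Big(-\sum_{i\ge1}\frac{q^{i+1}T^i}{i(i+1)}\Big).
\]
Hence $\cM(z^{-q}Z)=(-N)^qR_q(-1/N)\cM(Z)$, that is,
\begin{equation}\label{eq:shift}
z^{-q}Z=\cN^qR_q(\cN^{-1})Z .
\end{equation}
We write $R_q(T)=\sum_iR_{q,i}T^i$. Then $R_{q,0}=1$, while
$R_{q,i}\in q^2\Q[q]$ for $i\ge1$.

Let $Z_\varepsilon=\exp(-\varepsilon\cN^2/2)Z$. The series
$\log(Z_\varepsilon/Z)$ satisfies \eqref{eq:Burgers}, so it equals $G$.
Consequently
\[
\Delta:=Z_\varepsilon^{-1}\,\cN\,Z_\varepsilon
=\theta+y_\varepsilon=z^{-1}(Y_\varepsilon+z\theta)
\]
as operators. In particular, $M_q:=z^q\Delta^q1$ lies in $\Q[[z,X]]$ for
all $q\in\Z$. Applying $\exp(-\varepsilon\cN^2/2)$ to \eqref{eq:shift} and
multiplying by $z^q/Z_\varepsilon$, we get
\begin{equation}\label{eq:shift2}
\exp\big(-\varepsilon(q\Delta+q^2/2)\big)1=\sum_{i\ge0}R_{q,i}\,z^iM_{q-i}.
\end{equation}

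For $q\ge0$, Fa\`a di Bruno's formula expresses $\Delta^q1$ as a sum over
the partitions of a $q$-set, in which a block of size $i$ contributes the
factor $\theta^{i-1}y_\varepsilon$. Separating off the blocks of size one
gives
\[
M_q=Y_\varepsilon^{\,q}\Big(1+\sum_\alpha\binom q{m(\alpha)}B_\alpha\,
\Phi_\alpha(Y_\varepsilon)\Big).
\]
Thus the coefficient of any fixed monomial in $z$ and $X$, on either side
of \eqref{eq:shift2}, is a polynomial in $q$ for all large $q$. These
polynomials agree identically, and we compare their linear terms. The
left-hand side gives $-\varepsilon y_\varepsilon=-XY_\varepsilon$. On the
right-hand side only $i=0$ contributes. As the coefficient of $q$ in
$\binom qm$ is $(-1)^{m-1}/m$, that side gives
$\log Y_\varepsilon-\Phi(Y_\varepsilon)$.
\end{proof}

\begin{remark}\label{rem:W}
Write $Y_\varepsilon=U(X)+zV(X)+\cdots$, and put $T=XU$. The coefficients
of $z^0$ and $z^1$ in Proposition~\ref{prop:eq} give $Te^T=X$ and
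$V=\frac12(1+T)^{-2}$. Lagrange inversion and \eqref{eq:Yeps} now yield
\eqref{eq:W01}.
\end{remark}

It is convenient to use $u=1/y=z/Y$ as the variable. Let
$L=\log Y\in u\Q[[u]]$, so that $z=ue^L$. With $D=u\frac d{du}$ and
$\sigma=1/(1+DL)$, we have $\theta=-\sigma D$. The series
$c_i=u\,\theta^{i-1}(1/u)$ therefore satisfy
\begin{equation}\label{eq:c}
c_1=1,\qquad c_{i+1}=\sigma\cdot(c_i-Dc_i),
\end{equation}
and the equation $\log Y=\Phi(Y)$ becomes
\begin{equation}\label{eq:L}
L=\Psi(L):=\sum_\alpha\gamma_\alpha\,u^{w(\alpha)}\,
c_{\alpha_1}\cdots c_{\alpha_\ell}.
\end{equation}
Here $\sigma$ and the $c_i$ are regarded as functions of $L$. One finds
$L=\frac12u+\frac16u^2+\frac18u^3+\cdots$.

To recover the Euler characteristics, let $n=r-1\ge1$. Integration by parts
gives
\[
a_r=\operatorname{Res}\,yz^{-r}dz=\frac1n\operatorname{Res}\,z^{-n}dy
=-\frac1n\operatorname{Res}\,u^{-n-2}e^{-nL}du .
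\]
Therefore
\begin{equation}\label{eq:Lagr}
a_r=-\frac1n\,[u^r]\,e^{-nL},\qquad \chi_r=\frac1{n^2}\,[u^r]\,e^{-nL}.
\end{equation}

\section{A lemma on set partitions}\label{sec:part}

\noindent Call $\alpha$ \emph{exceptional} if $\alpha=(p)$, or if $p=2$ and
$\alpha=(2,2)$. We have $\gamma_{(p)}=(-1)^p/p$ and
$\gamma_{(2,2)}=\frac34$. The next lemma shows that the exceptional terms
dominate the sum \eqref{eq:L} $p$-adically.

\begin{lemma}\label{lem:part}
If $w(\alpha)<p-1$, then $\gamma_\alpha\in\Z_p$. If $w(\alpha)\ge p-1$ and
$\alpha$ is not exceptional, then
$v_p(\gamma_\alpha)\ge1-\lfloor w(\alpha)/(p-1)\rfloor$.
\end{lemma}

\begin{proof}
The group $\Z/m\Z$ acts by translation on its set partitions of type
$\alpha$, and $B_\alpha/m$ is the sum, over the orbits, of the reciprocal
orders of the stabilisers. Let $p^e$ be the largest power of $p$ dividing
one of these orders. Then $v_p(\gamma_\alpha)\ge-e$, so we may assume
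$e\ge1$.

Take a set partition preserved by the subgroup $C$ of order $p^e$. A block
whose stabiliser in $C$ has order $p^f$ has size divisible by $p^f$, and at
least $2$. Its orbit consists of $p^{e-f}$ blocks, and so contributes at
least $p^{e-1}(p-1)$ to $w$. Hence
$\lfloor w/(p-1)\rfloor\ge p^{e-1}$, which proves the first assertion. It
also proves the second whenever $p^{e-1}\ge e+1$, that is, unless $e=1$ or
$p=e=2$.

If $p=e=2$, the assertion can fail only for $w=2$. Then $m=4$, and
$\alpha=(2,2)$ is exceptional. If $e=1$, it can fail only for $w<2(p-1)$.
Then the blocks form a single orbit. So either $\alpha=(p)$, or $p$ is odd
and $\alpha$ consists of $p$ parts equal to $2$. In the latter case
$\gamma_\alpha=(2p-1)!!/(2p)\in\Z_p$, as required.
\end{proof}

\section{An identity in characteristic $p$}\label{sec:charp}

\noindent For a power series $f$ in one variable, let $Pf$ be the sum of
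those terms of $f$ whose exponent is congruent to $1$ modulo $p$.

\begin{lemma}\label{lem:charp}
Let $A$ be a commutative $\F_p$-algebra, let $f\in\tau A[[\tau]]$, and let
$D=\tau\frac d{d\tau}$. Put $\sigma=1/(1+Df)$, and define the $c_i$ by
\eqref{eq:c}. Then $c_p=\sigma^p(1-Pf)$.
\end{lemma}

\begin{proof}
Put $\vartheta=-D$ and $\theta=\sigma\vartheta$. In the skew polynomial
ring $A((\tau))[\vartheta]$, Hochschild's formula \cite[Lemma~1]{Ho} states
that $\theta^p=\sigma^p\vartheta^p+\beta\vartheta$ for some
$\beta\in A((\tau))$. Cancelling $\vartheta$ on the right, we obtain
$\theta^{p-1}\circ\sigma=\sigma^p\vartheta^{p-1}+\beta$. We apply this to
$1/(\tau\sigma)$ and to $1/\sigma$, and eliminate $\beta$. The result is
\[
c_p=\tau\,\theta^{p-1}(1/\tau)
=\sigma^p\Big(\tau\,\vartheta^{p-1}\Big(\frac{1+Df}\tau\Big)
-\vartheta^{p-1}(1+Df)\Big).
\]
The operator $\vartheta^{p-1}$ deletes the terms with exponent divisible by
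$p$, and fixes the others. The bracket is therefore
$(1+Df-PDf)-Df=1-Pf$.
\end{proof}

\section{The main lemma}\label{sec:main}

\noindent From now on, $\pi$ denotes a root of $\pi^{p-1}=-p$. Let
$\cO=\Z_p[\pi]$, so that $\cO/\pi=\F_p$. We substitute $u=\pi\tau$, which
does not change $D$, and put $x=\tau^{p-1}$. Congruences in $\cO[[\tau]]$
are understood coefficientwise.

Let $s\in\Z[[x]]$ be the Fuss--Catalan series, defined by $s=1+xs^{p+1}$.
By Lagrange inversion,
\begin{equation}\label{eq:FC}
[x^i]\,s^l=\frac{l}{(p+1)i+l}\binom{(p+1)i+l}{i},\qquad l\ge1 .
\end{equation}
Put $\lambda=xs^p$, so that $1/s=1-\lambda$. Let $\cR$ be the ring of all
$f\in\cO[[\tau]]$ which, for every $k$, are congruent modulo $\pi^k$ to an
element of $\cO[\tau,s]$. It is $\pi$-adically closed, it contains $1/s$,
and it has the following three properties.

\smallskip
(R1) \emph{If $f\in\cR$ and $f\equiv0\pmod\pi$, then $f/\pi\in\cR$.} The
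polynomial $\tau^{p-1}S^{p+1}-(S-1)$ is irreducible in $\F_p[\tau,S]$, by
Eisenstein's criterion at $S-1$. Hence it generates the kernel of the map
$\F_p[\tau,S]\to\F_p[[\tau]]$ given by $S\mapsto s$. So an element of
$\cO[\tau,s]$ which vanishes modulo $\pi$ lies in $\pi\,\cO[\tau,s]$, and
(R1) follows.

\smallskip
(R2) \emph{If $f\in\cR$ and $f\equiv1/s\pmod\pi$, then $1/f\in\cR$.}
Indeed, $1/f=s\sum_{i\ge0}(1-sf)^i$.

\smallskip
(R3) \emph{$D\cR\subseteq\cR$.} Indeed,
$Ds=(p-1)xs^{p+1}/(1-(p+1)\lambda)$ lies in $\cR$ by (R2).

\begin{lemma}\label{lem:main}
The series $L$ belongs to $\cR$. If $p$ is odd, then
\[
L\equiv\lambda\pmod\pi,\qquad PL\equiv\frac\pi2\,P(\tau s)\pmod{\pi^2}.
\]
If $p=2$, then $L\equiv\tau s+(\tau s)^2$ and $PL\equiv\lambda\pmod2$.
\end{lemma}

The last step of the proof lifts a solution of a differential equation one
power of $\pi$ at a time. Krattenthaler and M\"uller use this technique for
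free subgroup numbers, with rational functions in \cite{KM1}, and with
polynomials in a fixed algebraic series in \cite{KM2}. In our equation,
derivatives survive modulo $\pi$, and Lemma~\ref{lem:charp} is what
controls them.

\begin{proof}
By Lemma~\ref{lem:part}, the numbers $\gamma_\alpha\pi^{w(\alpha)}$ lie in
$\cO$, and they are divisible by $\pi$ unless $\alpha$ is exceptional. They
tend to $0$, since $v_p(\gamma_\alpha)\ge-v_p(m)$ and $m\le2w$. As
$w\ge1$, Equation~\eqref{eq:L} expresses each coefficient of $L$, as a
series in $\tau$, as a polynomial over $\cO$ in the earlier ones. Hence
$L\in\tau\cO[[\tau]]$.

\smallskip
\emph{Reduction modulo $\pi$.} By Lemma~\ref{lem:charp}, for a series $f$
without constant term over any commutative $\F_p$-algebra, the reduction of
$\Psi$ is
\begin{equation}\label{eq:Psibar}
\overline\Psi(f)=x\sigma^p(1-Pf)+\begin{cases}0,&p\text{ odd},\\
x^2\sigma^2,&p=2.\end{cases}
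\end{equation}
All exponents in $x\sigma^p$ are congruent to $-1$ modulo $p$, and all
exponents in the other terms are divisible by $p$. Applying $D$ to
$L\equiv\overline\Psi(L)$ thus gives $DL\equiv-x\sigma^p$. This says that
$\sigma\equiv1+x\sigma^{p+1}$, so $\sigma\equiv s\pmod\pi$.

Applying $P$ instead gives $PL\equiv0$ for odd $p$, whence
$L\equiv\lambda$. For $p=2$ it gives $PL\equiv\lambda$, whence
$L\equiv\lambda+\lambda^2+(\tau s)^2$. This is the stated congruence,
because $\tau s=\lambda(1-\lambda)$.

\smallskip
\emph{Reduction modulo $\pi^2$ for odd $p$.} By Lemma~\ref{lem:part}, only
$\alpha=(p)$ and $\alpha=(2)$ contribute. Since $\cO/\pi^2$ is an
$\F_p$-algebra, Lemma~\ref{lem:charp} gives
\[
L\equiv x\sigma^p(1-PL)+\frac\pi2\,\tau\sigma\pmod{\pi^2}.
\]
The first summand is annihilated by $P$, and the congruence for $PL$
follows.

\smallskip
\emph{Lifting.} Suppose that $L=f+\pi^k\delta$ with $k\ge1$,
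$f\in\cR\cap\tau\cO[[\tau]]$ and $\delta\in\tau\cO[[\tau]]$. We have just
seen that this holds for $k=1$. As $1+Df\equiv1/s\pmod\pi$, properties
(R2) and (R3) give $\Psi(f)\in\cR$. Moreover,
$\Psi(f)\equiv\Psi(L)\equiv f\pmod{\pi^k}$. By (R1), the series
$g=(\Psi(f)-f)/\pi^k$ therefore lies in $\cR$.

Modulo $\pi$, the quotient $(\Psi(L)-\Psi(f))/\pi^k$ is the derivative of
$\overline\Psi$ at $f$ in the direction $\delta$. We compute it from
\eqref{eq:Psibar} over the dual numbers $\F_p[\eta]/(\eta^2)$. There,
$p$-th powers have derivative zero, so the result is $-\lambda P\delta$.
The equation $L=\Psi(L)$ now gives
\[
\delta\equiv g-\lambda P\delta\pmod\pi .
\]
Modulo $\pi$, all exponents in $\lambda P\delta$ are divisible by $p$.
Hence $P\delta\equiv Pg$, and so $\delta\equiv g-\lambda Pg$. Since
$P\equiv1-(D-1)^{p-1}$, this shows that $\delta$ is congruent modulo $\pi$
to an element of $\cR\cap\tau\cO[[\tau]]$. We may therefore replace $k$ by
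$k+1$, and $L\in\cR$ follows by induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:Kummer}}\label{sec:pfK}

\noindent Put $\xi=u^{p-1}/p=-x$. The series $L$ has rational coefficients
in $u$ and lies in $\cO[[\tau]]$. Hence it belongs to the ring
\[
\mathcal S=\bigoplus_{\rho=0}^{p-2}u^\rho\,\Z_p[[\xi]] .
\]
Write $L=-\xi K(\xi)+uL_1$, where $-\xi K$ is the component with $\rho=0$,
and $L_1\in\mathcal S$. By Lemma~\ref{lem:main}, the constant
$\kappa=K(0)$ satisfies $\kappa\equiv1\pmod p$. Since
$v_p(i!)\le\lfloor i/(p-1)\rfloor$, we have $u^i/i!\in\mathcal S$.
Therefore
\[
e^{-nuL_1}=\sum_{\rho=0}^{p-2}u^\rho H_\rho(n,\xi),\qquad
H_\rho\in\Z_p[n][[\xi]].
\]
For $n=r-1$, Equation~\eqref{eq:Lagr} becomes
\[
n^2d_r\chi_r=j!\,[\xi^j]\,H_\rho(n,\xi)\,e^{n\xi K(\xi)} .
\]
Periodicity for a fixed exponential generating function of this shape goes
back to Bala; see the account in \cite{Kal}. Here $n$ varies with $j$, and
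we argue directly.

We expand the exponential, and then expand the powers of
$K=\kappa+(K-\kappa)$. This gives
\begin{equation}\label{eq:omega}
\omega_r=\sum_{0\le h\le i}\frac{(i+h)!}{h!}\binom{j}{i+h}\,
\kappa^{j-i-h}\,n^{-i}\,C_{i,h}(n),
\end{equation}
where $C_{i,h}=[\xi^i]\,H_\rho\cdot(K-\kappa)^h\in\Z_p[n]$. As $p\nmid n$,
it follows that $\omega_r\in\Z_p$.

\smallskip
(i) Put $l=i+h$, so that $h\le l/2$. Every integer in $[1,l]$ has a
multiple in $(h,l]$, and so divides $l!/h!$. Furthermore,
\[
\binom{j+q}l-\binom jl=\sum_{e=1}^l\binom qe\binom j{l-e},
\qquad\text{and}\qquad q\ \Big|\ e\binom qe .
\]
Hence $\frac{l!}{h!}\binom jl$ modulo $p^k$ depends only on $j$ modulo
$p^k$. For fixed $\rho$, the same is true of $\kappa^j$ and of
$n=(p-1)j+\rho-1$. The assertion now follows from \eqref{eq:omega}.

\smallskip
(ii) Substitute $j=j_0+p^2T$ in \eqref{eq:omega}, where $j_0$ is chosen so
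that $p\nmid n$. Then $\kappa^j$, $n$ and $1/n$ are power series in $T$
whose coefficients lie in $\Z_p$ and tend to $0$. All coefficients of the
polynomial $j(j-1)\cdots(j-l+1)/h!$ in $T$ have valuation at least
\[
\Big\lfloor\frac lp\Big\rfloor+\Big\lfloor\frac l{p^2}\Big\rfloor
-\frac{l}{2(p-1)},
\]
which tends to infinity with $l$. So \eqref{eq:omega} converges to a power
series in $T$ with coefficients tending to $0$. This series is not zero,
because $\chi_r\ne0$. By Strassman's theorem, it has finitely many zeros in
$\Z_p$. After dividing by the corresponding linear factors, we are left
with a continuous function without zeros on a compact set, and its
valuation is bounded. This proves (ii). \qed

\section{Proof of Theorem~\ref{thm:exc}}\label{sec:pfE}

\noindent Let $n=r-1=p\nu$, and note that $b_r=2(-p)^Ja_r$. By
\eqref{eq:Lagr},
\begin{equation}\label{eq:ar}
\pi^ra_r=[\tau^r]\,\frac{1-e^{-nL}}n=\frac1r\,[\tau^r]\,e^{-nL}DL .
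\end{equation}
Since $n^i/i!\in p\Z_p$ for $i\ge1$, and $p\nmid r$, we conclude that
$\pi^ra_r\in\cO$ and
\[
\pi^ra_r\equiv[\tau^r]\,L=[\tau^r]\,PL\pmod p .
\]

(i) Let $p$ be odd. By Lemma~\ref{lem:main}, we have $\pi^{n}a_r\in\cO$
and $2\pi^na_r\equiv[\tau^n]\,s\pmod\pi$. As $a_r$ is rational, the first
statement gives $b_r\in\Z_p$. If $n=(p-1)J$, the second statement and
\eqref{eq:FC} give
\[
b_r\equiv[x^J]\,s=\frac1{pJ+1}\binom{(p+1)J}J\equiv\binom{(p+1)J}J\pmod p.
\]
If $p=2$, then $J=n$ is even, and $b_r=-\pi^ra_r\in\Z_2$. In this case
\[
b_r\equiv[\tau^r]\,\lambda=[x^J]\,s^2
=\frac{3J+1}{(J+1)(2J+1)}\binom{3J}J\equiv\binom{3J}J\pmod2 .
\]

(ii) We first show that $e^{-pL}\in\cR$. For odd $p$, this follows from
Lemma~\ref{lem:main}, as $p^i/i!\to0$. For $p=2$, that lemma and (R1) give
$L=t-t^2+2f$, with $t=\tau s$ and $f\in\cR$. Thus
\[
e^{-2L}=\exp\big(\pi(t-t^2)\big)\,e^{-4f}.
\]
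The second factor lies in $\cR$ because $4^i/i!\to0$. So does the first,
because the coefficients of Dwork's series $\exp(\pi(T-T^p))$ lie in $\cO$
and tend to $0$; see \cite[Chap.~7]{Rob}.

In either case, (R1) gives $e^{-pL}=1+pg$ with $g\in\cR$. By
\eqref{eq:ar},
\[
\pi^ra_r=-\sum_{i\ge1}\frac{p^{i-1}}i\binom{\nu-1}{i-1}\,[\tau^r]\,g^i .
\]
Modulo a fixed power of $\pi$, this sum is finite, the binomial
coefficients are periodic in $\nu$, and $g$ is a polynomial in $\tau$ and
$s$. So $\pi^ra_r$ is congruent to a finite linear combination of sequences
$[\tau^{r-e}]\,s^l$, with coefficients periodic in $\nu$. Also,
\[
b_r=2\pi^{(p-1)J-r}\cdot\pi^ra_r,
\]
where the exponent $(p-1)J-r$ is periodic in $\nu$. For the first two
assertions, it therefore suffices to show that each sequence
$([x^i]\,s^l)_{i\ge0}$, taken modulo any power of $p$, is $p$-automatic and
vanishes on a set of density one.

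Automaticity holds for the coefficients of every algebraic power series
over $\Z_p$, by a theorem of Denef and Lipshitz \cite{DL}. For the density
statement, we may assume $l\ge1$. By \eqref{eq:FC},
$[x^i]\,s^l=Q(i)\binom{(p+1)i}i$ for a non-zero rational function $Q$. The
set of $i$ with $v_p(Q(i))<-C$ has upper density tending to $0$ as
$C\to\infty$. On the other hand, $v_p\binom{(p+1)i}i$ is at least the
number of pairs of adjacent base~$p$ digits of $i$ with sum at least $p$.
This number exceeds any given bound on a set of density one, as required.

Finally, by (i), $b_r$ is a unit for $r=(p-1)p^e+1$, $e\ge1$. The support
of our sequence is thus infinite and of density zero, which rules out
ultimate periodicity. \qed

\section{Proof of Theorem~\ref{thm:Staudt}}\label{sec:pfS}

\noindent Let $p$ be odd. We shall show that $Y$ and $Y_\varepsilon$
satisfy the same equation modulo $p$. To this end, consider the formal sums
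\[
f=\sum_{\rho=0}^{p-2}\sum_{j\ge0}f_{\rho,j}\,e_{\rho,j},\qquad
e_{\rho,j}=z^\rho\frac{X^j}{j!},\quad f_{\rho,j}\in\Z_p .
\]
They can be made into a ring in two ways. Setting $X=z^{p-1}/p$ gives a
subring $\cH$ of $\Q_p[[z]]$, in which $e_{\rho,j}=z^r/d_r$. Keeping $X$ as
an indeterminate gives a subring $\cU$ of $\Q_p[[z,X]]/(z^{p-1})$.

The two multiplication tables agree modulo $p$. In both rings, $\theta$
multiplies $e_{\rho,j}$ by $j-\rho$ modulo $p$. We may therefore identify
$\cH/p\cH$ with $\cU/p\cU$. In this quotient, $e_{\rho,j}^p=0$ for
$(\rho,j)\ne(0,0)$. Moreover, $P$ is the projection onto the $e_{\rho,j}$
with $\rho-j\equiv1\pmod p$, and $(\theta+1)^{p-1}=1-P$.

By Theorems~\ref{thm:Kummer} and~\ref{thm:exc}, we have $Y\in\cH$. In
particular, $a_0,\dots,a_{p-2}\in\Z_p$. By \eqref{eq:W}, it follows that
$W_{j,\rho}\in\Z_p$ for $\rho\le p-2$, so $Y_\varepsilon$ defines an
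element of $\cU$.

Let $\Phi_*$ be the part of the sum $\Phi$ with $w(\alpha)<p-1$. Since
$z^w\in p^{\lfloor w/(p-1)\rfloor}\cH$, Lemma~\ref{lem:part} shows that all
other terms of $\Phi(Y)$ lie in $p\cH$, except for the term with
$\alpha=(p)$. That term is $-XY^{-p}(\theta+1)^{p-1}Y$, and $Y^p\equiv1$.
Proposition~\ref{prop:eq} thus gives
\begin{equation}\label{eq:inH}
\log Y\equiv\Phi_*(Y)-X(Y-PY)\pmod{p\cH}.
\end{equation}

Next we compare the logarithms in the two rings. If $f$ is an element of
either ring with $f_{0,0}=0$, then $f^i/i!$ lies in that ring. Indeed, this
holds for the basis elements, and it passes to sums by the binomial
theorem. Hence
\[
\log(1+f)\equiv\sum_{i=1}^{p-1}(-1)^{i-1}\frac{f^i}i+\frac{f^p}p\pmod p ,
\]
and the right-hand side depends only on $f$ modulo $p$. By the multinomial
theorem, $f^p/p$ differs from $\sum f_{\rho,j}^p\,e_{\rho,j}^p/p$ by an
integral combination of products of the terms $f_{\rho,j}e_{\rho,j}$. So
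only the elements $e_{\rho,j}^p/p$ need to be compared.

For $\rho=0$, they are the same in both rings. For $\rho\ge1$, they vanish
in $\cU$, while in $\cH$ they equal $zX\,e_{\rho-1,j}^p$. The latter is
divisible by $p$ unless $(\rho,j)=(1,0)$. Now let $\widetilde Y\in\cU$ have
the same coordinates as $Y\in\cH$. Since $a_1^p\equiv\frac12$, we obtain
$\log Y\equiv\log\widetilde Y+zX/2$. By \eqref{eq:inH}, the element
$f=\widetilde Y$ therefore satisfies
\begin{equation}\label{eq:inU}
\log f+Xf-\Phi_*(f)\equiv X\Big(Pf-\frac z2\Big)\pmod{p\cU}.
\end{equation}

The element $f=Y_\varepsilon$ satisfies \eqref{eq:inU} as well. Its
left-hand side vanishes by Proposition~\ref{prop:eq}, and
$PY_\varepsilon\equiv z/2$ because of the factor $j+1-\rho$ in
\eqref{eq:Yeps}. However, \eqref{eq:inU} has only one solution modulo $p$
with constant term $1$, since it expresses each $f_{\rho,j}$ through
coordinates with smaller $\rho+j$. Thus
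$\widetilde Y\equiv Y_\varepsilon$. For $j\ge1$, this means that
\[
(1-r)\,d_r\chi_r=d_ra_r\equiv(j+1-\rho)\,W_{j,\rho}
\equiv(1-r)\,W_{j,\rho}\pmod p .
\]
As $r\not\equiv1\pmod p$, we may cancel $1-r$, and the theorem follows.
\qed

\begin{thebibliography}{99}

\bibitem{BV} M. Borinsky and K. Vogtmann, The Euler characteristic of
$\Out(F_n)$, \emph{Comment. Math. Helv.} \textbf{95} (2020), 703--748.

\bibitem{DL} J. Denef and L. Lipshitz, Algebraic power series and
diagonals, \emph{J. Number Theory} \textbf{26} (1987), 46--67.

\bibitem{HZ} J. Harer and D. Zagier, The Euler characteristic of the moduli
space of curves, \emph{Invent. Math.} \textbf{85} (1986), 457--485.

\bibitem{Ho} G. Hochschild, Simple algebras with purely inseparable
splitting fields of exponent~1, \emph{Trans. Amer. Math. Soc.} \textbf{79}
(1955), 477--489.

\bibitem{Kal} A. Kallat, Universal shift congruences for weighted
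permutation sequences, arXiv:2610.15849.

\bibitem{KM1} C. Krattenthaler and T.\,W. M\"uller, Periodicity of free
subgroup numbers modulo prime powers, arXiv:1404.1258.

\bibitem{KM2} C. Krattenthaler and T.\,W. M\"uller, Free subgroup numbers
modulo prime powers: the non-periodic case, arXiv:1602.08723.

\bibitem{Pat} I. Patchkoria, Chromatic congruences and Bernoulli numbers,
arXiv:2406.17705.

\bibitem{Rob} A.\,M. Robert, \emph{A Course in $p$-adic Analysis}, Graduate
Texts in Mathematics, vol.~198, Springer, New York, 2000.

\bibitem{SV1} J. Smillie and K. Vogtmann, A generating function for the
Euler characteristic of $\Out(F_n)$, \emph{J. Pure Appl. Algebra}
\textbf{44} (1987), 329--348.

\bibitem{SV2} J. Smillie and K. Vogtmann, Automorphisms of graphs,
$p$-subgroups of $\Out(F_n)$ and the Euler characteristic of $\Out(F_n)$,
\emph{J. Pure Appl. Algebra} \textbf{49} (1987), 187--200.

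\end{thebibliography}

\end{document}
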